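\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Mfr}{\mathfrak M}
\newcommand{\Xfr}{\mathfrak X}
\newcommand{\Sfr}{\mathfrak S}
\newcommand{\Zfr}{\mathfrak Z}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\U}{\mathsf U}
\newcommand{\SU}{\mathsf{SU}}
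\newcommand{\PU}{\mathsf{PU}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Cohomology of $\U(n,1)$ representation varieties]{Cohomology of $\U(n,1)$ representation varieties and Kirwan surjectivity for $\U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the equivariant Poincar\'e series of the space of semistable $\U(n,1)$ Higgs bundles on a compact Riemann surface, for every $n$ and every Toledo invariant. The integral cohomology has no torsion, and the Kirwan map is surjective over $\ZZ$. For $\SU(n,1)$ with $n\geq3$ we show that, unlike for $\SU(2,1)$, the rational Kirwan map is surjective and the Torelli group acts trivially for every Toledo invariant. We also prove rational Kirwan surjectivity for $\U(p,q)$, $p\geq q$, in a range that contains all coprime components and all Toledo invariants $|\tau|>(q-1)(2g-2)$.
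\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\geq2$ with canonical bundle $K$, and hermitian bundles $V,W$ on $X$ of ranks $p\geq q\geq1$ and degrees $d_V,d_W$. A $\U(p,q)$ Higgs bundle consists of holomorphic structures on $V$ and $W$ together with holomorphic maps $b:V\to W\otimes K$ and $c:W\to V\otimes K$. We write $\B$ for the space of these, $\B^{ss}$ for the semistable locus, and $\G$ for the $\U(p)\times\U(q)$ gauge group. The slope and the Toledo invariant are
$$
\mu=\frac{d_V+d_W}{p+q}\ ,\qquad \tau=2(d_W-q\mu).
$$
Semistability forces $|\tau|\leq q(2g-2)$ \cite{BGG}. Passing to duals changes the sign of $\tau$, so we take $\tau\geq0$ throughout. Since $\B$ is contractible, restriction defines the \emph{Kirwan map}
$$
\kappa:H^*(B\G)\longrightarrow H^*_\G(\B^{ss}).
$$
Fixing an isomorphism of $\det V\otimes\det W$ with a line bundle $\Lambda$ gives the corresponding objects $\B^{ss}_\Lambda$, $\G_0$ and $\kappa_0$ for $\SU(p,q)$.

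For $(p,q)=(2,1)$, Wentworth and Wilkin \cite{WW} found the equivariant Betti numbers and decided when $\kappa$ and $\kappa_0$ are rationally surjective. Our main results do this for $(p,q)=(n,1)$, with no restriction on $n$ or on the degrees.

The answer involves pairs $(F,s)$, where $F$ is a holomorphic bundle of rank $r$ and degree $d$, and $s\in H^0(F)$. Following Bradlow \cite{Br}, a pair is \emph{$\sigma$-semistable} if every nonzero subbundle of $F$ has slope $\leq\sigma$, and every nonzero quotient bundle in which $s$ maps to zero has slope $\geq\sigma$. Let $C_\sigma(r,d)$ be the equivariant Poincar\'e series of the space of such pairs. Proposition \ref{prop:pairs} expresses it as an explicit finite sum. Put $\sigma_\pm=2g-2\pm\tau/2$, choose $0<\varepsilon<1/(n^2+n)$, and define
\begin{align}
R_{n,\tau}(t)={}&C_{\sigma_-}\bigl(n,\,n\sigma_--\tfrac\tau2\bigr)
+\sum_{r=1}^{n-1}\ \sum_{\substack{k\in r\tau/2+\ZZ\\ 0<k\leq 2g-2-\tau}}t^{2r(n-r)(g-1)+2nk+r\tau}\label{eqn:R}\\
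&\qquad\times C_{\sigma_+-\varepsilon}\bigl(r,\,r\sigma_+-k\bigr)\;
C_{\sigma_-}\bigl(n-r,\,(n-r)\sigma_--\tfrac\tau2-k\bigr).\notag
\end{align}

\begin{theorem}[$\U(n,1)$ Higgs bundles]\label{thm:U}
Let $n\geq1$ and $0\leq\tau\leq2g-2$. Then $H^*_\G(\B^{ss};\ZZ)$ is torsion free, $\kappa$ is surjective with integer coefficients, and
$$
P^\G_t(\B^{ss})=\frac{(1+t)^{2g}}{1-t^2}\,R_{n,\tau}(t).
$$
\end{theorem}

The group $\Gamma_{n+1}\cong H^1(X,\ZZ/(n+1))$ of $(n+1)$-torsion line bundles acts on the fixed determinant spaces by tensor product.

\begin{theorem}[$\SU(n,1)$ Higgs bundles]\label{thm:SU}
Let $n\geq3$ and $0\leq\tau\leq2g-2$, and use rational coefficients. Then $\kappa_0$ is surjective, $\Gamma_{n+1}$ acts trivially on $H^*_{\G_0}(\B^{ss}_\Lambda)$, and
$$
P^{\G_0}_t(\B^{ss}_\Lambda)=R_{n,\tau}(t).
$$
\end{theorem}

The hypothesis $n\geq3$ is sharp: for $\SU(2,1)$ the map $\kappa_0$ is onto only when $\tau>\frac43(g-1)$ \cite[Theorem 1.5]{WW}. The result also contrasts with complex groups, for which a disconnected center always obstructs Kirwan surjectivity \cite{CNS}.

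Let $\pi=\pi_1(X)$, and let $\Hom_\tau(\pi,G)$ be the space of representations with Toledo invariant $\tau$.

\begin{corollary}\label{cor:rep}
Let $G$ be $\U(n,1)$ or $\PU(n,1)$ with $n\geq1$, or $\SU(n,1)$ with $n\geq3$. The Torelli group of $X$ acts trivially on the rational cohomology $H^*_G(\Hom_\tau(\pi,G))$ for every $\tau$. When the space is nonempty, its Poincar\'e series is that of Theorem \ref{thm:U} for $\U(n,1)$, and $R_{n,\tau}(t)$ for the other two groups.
\end{corollary}

One would like to have Kirwan surjectivity for all $\U(p,q)$ and all degrees. For $q\geq2$ we obtain it in the following range.

\begin{theorem}[$\U(p,q)$ Higgs bundles]\label{thm:pq}
Let $\rho=\max\bigl\{2,\ (p+q)/\gcd(p+q,d_V+d_W)\bigr\}$. If
\begin{equation}\label{eqn:range}
\tau>(2q-\rho)(g-1),
\end{equation}
then $\kappa$ is surjective with rational coefficients. In particular this holds whenever $\gcd(p+q,d_V+d_W)=1$, and whenever $\tau>(q-1)(2g-2)$.
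\end{theorem}

For $q\geq2$ and $\tau\leq(2q-\rho)(g-1)$ we neither prove nor disprove surjectivity (see Remark \ref{rem:open}).

The Betti numbers for $\U(2,1)$ and $\SU(2,1)$ in the coprime case are due to Gothen \cite{Go}. The treatment of the remaining degrees in \cite{WW} rests on the singular Morse theory developed in \cite{DWWW,WW2}. For general $(p,q)$, the moduli spaces are connected \cite{BGGH}, and there are recursions for the motives of the fixed loci of the circle action \cite{GHS} and for the number of points over finite fields \cite{MS}. Where the moduli stack is smooth, such recursions determine the rational Betti numbers in principle. They do not give generators or control torsion, and they do not give the Betti numbers of the singular component $\tau=0$ of $\U(n,1)$. For $\mathsf{GL}(n,\CC)$, generation by universal classes is a theorem of Markman \cite{Ma} in the coprime case. It was recently extended to BPS cohomology, a different invariant from the one studied here, in \cite{DHKSV}. The motivic counterpart of our formula for $C_\sigma(r,d)$ was found by Mozgovoy and Reineke \cite{MR}, extending Thaddeus \cite{Th}. What we add for pairs is Kirwan surjectivity over every field, and a vanishing theorem with twisted coefficients.

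Comparison with the Harder--Narasimhan strata of the underlying bundle is already a step in \cite{DWWW,WW}. Here we dispense with the Yang--Mills--Higgs strata, and stratify $\B^{ss}$ itself by a single term $V_+$ of the Harder--Narasimhan filtration of $V$. When $q=1$, semistability can be read off from $V_+$ and $V/V_+$, each stratum retracts to a product of two spaces of pairs, and all singular points lie in the open stratum. The usual Thom isomorphism therefore suffices.

These facts are established in Section \ref{sec:strat}. Section \ref{sec:perfect} computes the cohomology of the strata and proves that the stratification is perfect. Theorems \ref{thm:U} and \ref{thm:SU} are deduced in Section \ref{sec:betti}, and Corollary \ref{cor:rep} in Section \ref{sec:torelli}. Section \ref{sec:pq} proves Theorem \ref{thm:pq} by adapting the diagonal method of \cite{ES,Be,Ma} to framed equivariant sheaves.

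\section{Stratifications}\label{sec:strat}

\subsection{Vector bundles}
We use the language of stacks. Thus $H^*_\G(\B^{ss})$ is the cohomology of the stack of semistable Higgs bundles, and $H^*(B\G)$ is that of $\Bun(p,d_V)\times\Bun(q,d_W)$. Unless stated otherwise, coefficients lie in an arbitrary field. The \emph{type} of a bundle is $\gamma=(r,d)$, its rank and degree, and we put
$$
\langle(r,d),(r',d')\rangle=rr'(g-1)+r'd-rd'.
$$
We need two results of Atiyah and Bott \cite{AB}.

\begin{enumerate}
\item[(A1)] $H^*(\Bun(r,d);\ZZ)$ is torsion free. It is generated by the K\"unneth components of the Chern classes of the universal bundle together with the Chern classes of its direct image \cite[Proposition 2.20]{AB}. Consequently the map $\Bun(r-1,d')\to\Bun(r,d)$ that adds a fixed line bundle is surjective on cohomology.
\item[(A2)] The Harder--Narasimhan stratification is perfect over every field. So the restriction from $\Bun(r,d)$ to any open union of strata is surjective, and the Poincar\'e series $A^{ss}(\gamma)$ of the semistable locus does not depend on the field.
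\end{enumerate}

A closed formula for $A^{ss}(\gamma)$ is given in \cite{Za}. Let $\Bun^{>\sigma}(\gamma)$ be the locus where all Harder--Narasimhan slopes are $>\sigma$. By (A2) its Poincar\'e series is the finite sum
$$
A^{>\sigma}(\gamma)=\sum_{\substack{\gamma=\gamma_1+\dots+\gamma_l\\ \mu(\gamma_1)>\dots>\mu(\gamma_l)>\sigma}}t^{2\sum_{i<j}\langle\gamma_i,\gamma_j\rangle}\prod_iA^{ss}(\gamma_i).
$$
Define $\Bun^{\geq\sigma}$ and $A^{\geq\sigma}$ in the same way. In rank zero these series equal $1$ if $d=0$, and $0$ otherwise.

The next lemma is the Atiyah--Bott criterion \cite[Proposition 13.4]{AB}, with local coefficients allowed.

\begin{lemma}\label{lem:euler}
Let $\Sfr\subset\Xfr$ be a closed embedding of smooth stacks, and let $\Zfr\to\Sfr$ be a homotopy equivalence. Suppose the objects of $\Zfr$ carry a central group $\CC^*$ of automorphisms whose weights on the normal bundle are nonzero in the coefficient field. Then the Gysin sequence of $\Sfr\subset\Xfr$ splits into short exact sequences, with coefficients in any local system on $\Xfr$.
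\end{lemma}

\begin{proof}
It suffices to show that multiplication by the Euler class $e$ of the normal bundle is injective. The action $a:B\CC^*\times\Zfr\to\Zfr$ induces an injection $a^*:H^*(\Zfr)\to H^*(\Zfr)[u]$, also with local coefficients. The polynomial $a^*e$ has invertible leading coefficient, so multiplication by it is injective. Hence $ex=0$ implies $a^*x=0$, and so $x=0$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\emptyset=\Xfr_{-1}\subset\Xfr_0\subset\dots\subset\Xfr_N=\Xfr$ be open substacks, with $\Sfr_j=\Xfr_j\setminus\Xfr_{j-1}$. Put $\lambda_0=0$. For $j\geq1$ assume that $\Sfr_j$ is smooth of codimension $\lambda_j$ and lies in the smooth locus of $\Xfr$. Let $f:\Xfr\to\mathfrak B$ be a map such that, for every $j\geq0$, the image of the Gysin map $H^{*-2\lambda_j}(\Sfr_j)\to H^*(\Xfr_j)$ consists of classes pulled back from $\mathfrak B$. Then $f^*$ is surjective, and $P_t(\Xfr)=\sum_jt^{2\lambda_j}P_t(\Sfr_j)$.
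\end{lemma}

\begin{proof}
Suppose inductively that $H^*(\mathfrak B)\to H^*(\Xfr_{j-1})$ is onto. Then so is $H^*(\Xfr_j)\to H^*(\Xfr_{j-1})$, and the Gysin sequence is short exact. Its kernel term comes from $\mathfrak B$ by hypothesis, so $H^*(\mathfrak B)\to H^*(\Xfr_j)$ is onto.
\end{proof}

\begin{lemma}\label{lem:twisted}
Let $\Lcal$ be a nontrivial complex local system of rank one on $\Pic^d(X)$, and let $r\geq1$. Then $H^*(\mathfrak U,\det^*\Lcal)=0$ for every open union $\mathfrak U\subset\Bun(r,d)$ of Harder--Narasimhan strata.
\end{lemma}

\begin{proof}
The stack $\Bun(r,d)$ has the homotopy type of a component of $\mathrm{Map}(X,B\U(r))$. This is a nilpotent space \cite{HMR}, and $\det$ identifies its fundamental group with $\pi_1(\Pic^d(X))=\ZZ^{2g}$. So $\ZZ^{2g}$ acts unipotently on the cohomology of the universal cover, and the Cartan--Leray spectral sequence gives $H^*(\Bun(r,d),\det^*\Lcal)=0$. Lemma \ref{lem:euler} applies to each unstable stratum, so $H^*(\mathfrak U,\det^*\Lcal)$ is a quotient of this group.
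\end{proof}

\subsection{A coarse stratification}\label{sec:coarse}
Fix a real number $\sigma$ and put $\theta(F)=\deg F-\sigma\rank F$. For a bundle $F$, let $F_+$ be the part of the Harder--Narasimhan filtration with slopes $>\sigma$, and let $F_-=F/F_+$. Then $\theta>0$ on nonzero quotients of $F_+$, and $\theta\leq0$ on subsheaves of $F_-$.

Stratify $\Bun(r,d)$ by the type $\gamma$ of $F_+$. Order the strata by increasing $\theta(\gamma)$, breaking ties by decreasing rank. Since $F_+$ is the smallest subsheaf that maximizes $\theta$, initial segments are open unions of Harder--Narasimhan strata. Let $\pfr\subset\End F$ be the sheaf of endomorphisms preserving $F_+$. As $\Hom(F_+,F_-)=0$, each stratum is smooth, with tangent space $H^1(\pfr)$ and normal space $H^1(F_+^*\otimes F_-)$. Its codimension is $\langle\gamma,(r,d)-\gamma\rangle$.

Consider a stack of bundles $F$ equipped with a section $s$ of an associated bundle $T(F)$. A deformation $\xi\in H^1(\End F)$ lifts to this stack exactly when $\xi\cdot s=0$ in $H^1(T(F))$. Suppose that
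\begin{equation}\label{eqn:transverse}
H^1(\pfr)\longrightarrow H^1(T(F)),\qquad\xi\mapsto\xi\cdot s,\qquad\text{is surjective.}
\end{equation}
Then the stack is smooth at $(F,s)$. Moreover every normal vector is represented by a $\xi$ that lifts, so the forgetful map to $\Bun(r,d)$ is transverse to the stratum.

Let $b$ be a map from $F$ to a line bundle, and $c$ a map from a line bundle to $F$. Write $b_+$ for the restriction of $b$ to $F_+$, and $c_-$ for the projection of $c$ to $F_-$. Consider the conditions
\begin{enumerate}
\item[(S1)] $\theta\leq0$ on all subsheaves of $\ker b$;
\item[(S2)] $\theta\geq0$ on all quotient sheaves of $\coker c$.
\end{enumerate}

\begin{lemma}\label{lem:graded}
Condition \textup{(S1)} holds for $(F,b)$ if and only if it holds for $(F_+,b_+)$. Condition \textup{(S2)} holds for $(F,c)$ if and only if it holds for $(F_-,c_-)$.
\end{lemma}

\begin{proof}
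Necessity is clear. A subsheaf of $\ker b$ is an extension of a subsheaf of $F_-$, on which $\theta\leq0$, by a subsheaf of $\ker b_+$. A quotient of $\coker c$ is an extension of a quotient of $\coker c_-$ by a quotient of $F_+$, on which $\theta\geq0$. Sufficiency follows since $\theta$ is additive.
\end{proof}

\subsection{$\U(n,1)$ Higgs bundles}
Let $(p,q)=(n,1)$. Tensoring by $W^*$ identifies the stack of semistable Higgs bundles with $\Mfr\times\Bun(1,d_W)$. Here $\Mfr$ is the stack of semistable Higgs bundles with $W=\Ocal$, which is the stack for $\PU(n,1)$. Its objects are triples $(V,b,c)$ with $b:V\to K$, $c:K^{-1}\to V$ and $\deg V=-(n+1)\tau/2$.

We apply Section \ref{sec:coarse} with $\sigma=-\tau/2$, the slope of $V\oplus\Ocal$. Then $\theta(\Ocal)=\tau/2=-\theta(V)$. A saturated subobject is either $V'\oplus0$ with $V'\subset\ker b$, or $V'\oplus\Ocal$ with $V'\supset\operatorname{im}c$. Hence semistability is equivalent to (S1) and (S2).

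Let $\Mfr_{r,k}\subset\Mfr$ be the locus where $\rank V_+=r$ and $\theta(V_+)=k$. Since $\theta(V)\leq0$, either $(r,k)=(0,0)$, which gives the open stratum, or
$$
1\leq r\leq n-1,\qquad k>0,\qquad k\in r\tau/2+\ZZ.
$$
We have $\deg V_+=k-r\tau/2$ and $\deg V_-=-k-(n-r+1)\tau/2$. So the corresponding stratum of bundles has codimension
\begin{equation}\label{eqn:codim}
\lambda_{r,k}=r(n-r)(g-1)+nk+r\tau/2.
\end{equation}

\begin{proposition}\label{prop:transverse}
Condition \eqref{eqn:transverse} holds at every point of $\Mfr_{r,k}$ with $r\geq1$. Hence $\Mfr$ is smooth along $\Mfr_{r,k}$, and $\Mfr_{r,k}$ is smooth of codimension $\lambda_{r,k}$.
\end{proposition}

\begin{proof}
Since $\theta(V_+)>0>\theta(V_-)$, Lemma \ref{lem:graded} gives $b_+\neq0$ and $c_-\neq0$. The map in question is
$$
H^1(\pfr)\longrightarrow H^1(V^*\otimes K)\oplus H^1(V\otimes K),\qquad\xi\mapsto(-b\xi,\xi c).
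$$
By Serre duality, a functional vanishing on its image is a pair $u:\Ocal\to V$, $v:V\to\Ocal$ for which $cv-ub$ is orthogonal to $\pfr$ under the trace form. That is, $cv-ub:V\to V\otimes K$ vanishes on $V_+$ and takes values in $V_+\otimes K$.

Let $u_-:\Ocal\to V_-$ and $v_+:V_+\to\Ocal$ be the induced maps. The component $V_+\to V_-\otimes K$ gives $c_-v_+=u_-b_+$. If $\tau>0$, then $u_-=0$, because all slopes of $V_-$ are negative. If $\tau=0$, then $v_+=0$, because all slopes of $V_+$ are positive. A composition of two nonzero maps through a line bundle is nonzero, so in either case $u_-=0$ and $v_+=0$. Restricting to $V_+$ now gives $ub_+=0$, whence $u=0$. Projecting to $V_-$ then gives $c_-v=0$, whence $v=0$.
\end{proof}

Let $\Ccal_\sigma(r,d)$ denote the stack of $\sigma$-semistable pairs, taken to be a point in type $(0,0)$.

\begin{proposition}\label{prop:strata}
The map $(V,b,c)\mapsto\bigl((V_+^*\otimes K,b_+),(V_-\otimes K,c_-)\bigr)$ is a homotopy equivalence
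$$
\Mfr_{r,k}\simeq\Ccal_{\sigma_+-\varepsilon}\bigl(r,r\sigma_+-k\bigr)\times\Ccal_{\sigma_-}\bigl(n-r,(n-r)\sigma_--\tfrac\tau2-k\bigr).
$$
The stratum is empty if $k>2g-2-\tau$.
\end{proposition}

\begin{proof}
In a smooth splitting $V=V_+\oplus V_-$, write $b=(b_+,b_-)$ and $c=(c_+,c_-)$, and let $\alpha\in\Omega^{0,1}(V_-^*\otimes V_+)$ be the off-diagonal part of $\bar\partial_V$. Holomorphicity says that $b_+$ and $c_-$ are holomorphic, and imposes homogeneous linear equations on $(\alpha,b_-,c_+)$. By Lemma \ref{lem:graded}, semistability does not involve $(\alpha,b_-,c_+)$. Scaling these to zero retracts $\Mfr_{r,k}$ onto the stack of data $(V_+,b_+)$, $(V_-,c_-)$ that satisfy the slope conditions on $V_\pm$, together with (S1) and (S2) respectively.

For $(V_-\otimes K,c_-)$ these conditions are the definition of $\sigma_-$-semistability. For $(V_+^*\otimes K,b_+)$ they say that subbundles have slope $<\sigma_+$, and that quotient bundles killing $b_+$ have slope $\geq\sigma_+$. Since $(n+1)\sigma_+\in\ZZ$, no slope of a bundle of rank $\leq n$ lies in $[\sigma_+-\varepsilon,\sigma_+)$. So this is $(\sigma_+-\varepsilon)$-semistability.

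If $k>0$, the cokernel of the nonzero section $c_-$ has rank $n-r-1$, and (S2) gives $(n-r)\sigma_--\tau/2-k\geq(n-r-1)\sigma_-$. This is the inequality $k\leq2g-2-\tau$.
\end{proof}

The next section proves the following.

\begin{theorem}[Perfect stratification]\label{thm:perfect}
Over any field, the map $H^*(\Bun(n,\deg V))\to H^*(\Mfr)$ is surjective, and $P_t(\Mfr)=\sum_{r,k}t^{2\lambda_{r,k}}P_t(\Mfr_{r,k})$.
\end{theorem}

\section{Cohomology of the Strata}\label{sec:perfect}

\subsection{Semistable pairs}
With $S^mX$ the $m$-th symmetric product, put
$$
Q_\sigma(r,d)=\sum_{m\geq0}t^{2m(r-1)}P_t(S^mX)\,A^{\geq\sigma}(r-1,d-m).
$$
This is a finite sum, and it vanishes if $d<(r-1)\sigma$.

\begin{proposition}\label{prop:pairs}
Let $\gamma=(r,d)$, with $r\geq1$ and $d\leq r\sigma$.
\begin{enumerate}
\item The map $H^*(\Bun(\gamma))\to H^*(\Ccal_\sigma(\gamma))$ is surjective over any field.
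\item If $d=r\sigma$, then $C_\sigma(\gamma)=A^{ss}(\gamma)$. If $d<r\sigma$, then
\begin{equation}\label{eqn:pairs}
C_\sigma(\gamma)=\sum_{\gamma=\gamma_1+\dots+\gamma_l}(-1)^{l-1}t^{2\sum_{i<j}\langle\gamma_i,\gamma_j\rangle}\,Q_\sigma(\gamma_l)\prod_{i<l}A^{>\sigma}(\gamma_i),
\end{equation}
where $l\geq1$ and all $\gamma_i$ have positive rank. The sum has finitely many nonzero terms.
\item If $r\geq2$ and $\Lcal$ is as in Lemma \ref{lem:twisted}, then $H^*(\Ccal_\sigma(\gamma),\det^*\Lcal)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $d=r\sigma$, a pair is semistable exactly when $F$ is. Scaling $s$ to zero reduces all three statements to (A2) and Lemma \ref{lem:twisted}.

Assume now that $d<r\sigma$, so that semistable pairs have $s\neq0$. The stack of all pairs of type $(r,d)$ with $s\neq0$ is smooth. Indeed, the map $\End F\to F$ given by evaluation on $s$ has torsion cokernel, so it is onto on $H^1$. The dimension of this stack is $r(r-1)(g-1)+d$. Let $\Qcal$ be the open substack on which $s$ satisfies (S2). Then $\Ccal_\sigma(\gamma)\subset\Qcal$ is the open locus where $F_+=0$. We stratify $\Qcal$ in two ways.

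\medskip\noindent{\bf Step 1: the zeros of $s$.}
Let $\Qcal_m\subset\Qcal$ be the open substack where $s$ has at most $m$ zeros, counted with multiplicity. On $S^mX\times\Bun(\gamma)$ there is a vector bundle of rank $rm$ with fiber $H^0(F|_D)$ at $(D,F)$. Let $e_m$ be its Euler class. Over $S^mX\times\Qcal_m$ this bundle has the section $s|_D$, whose zero locus we call $Z_m$.

Replacing $F$ by $F(-D)$ identifies $Z_m$ with an open substack of the product of $S^mX$ and the stack of pairs of type $(r,d-rm)$ with $s\neq0$. By the dimension formula, $Z_m$ is smooth of codimension $rm$, so it represents $e_m$. On $Z_m$ the divisor $D$ is the zero scheme of $s$. Hence the projection $i:Z_m\to\Qcal_m$ is a closed embedding onto $\Qcal_m\setminus\Qcal_{m-1}$, of codimension $(r-1)m$.

The points of $Z_m$ are the extensions $0\to\Ocal(D)\to F\to F'\to0$ in which $F'$ is a bundle with all Harder--Narasimhan slopes $\geq\sigma$. Scaling the extension class gives
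\begin{equation}\label{eqn:Zm}
Z_m\simeq S^mX\times\Bun^{\geq\sigma}(r-1,d-m).
\end{equation}
In particular only finitely many $m$ occur. The map from \eqref{eqn:Zm} to $S^mX\times\Bun(\gamma)$ is $(D,F')\mapsto(D,\Ocal(D)\oplus F')$. By (A1) and (A2) it is surjective on the cohomology of the fibers over $S^mX$. By Leray--Hirsch it is therefore surjective on cohomology.

So every class on $Z_m$ is the restriction of some $y\in H^*(S^mX\times\Bun(\gamma))$. Its Gysin image $i_*y$ is the pullback to $\Qcal_m$ of
$$
\int_{S^mX}y\,e_m\ \in\ H^*(\Bun(\gamma)).
$$
Lemma \ref{lem:criterion} now shows that $H^*(\Bun(\gamma))\to H^*(\Qcal)$ is onto, and that $P_t(\Qcal)=Q_\sigma(\gamma)$.

On \eqref{eqn:Zm} we have $\det F=\Ocal(D)\otimes\det F'$, so $\det^*\Lcal$ is an external product. If $r\geq2$, Lemma \ref{lem:twisted} and the K\"unneth formula give $H^*(Z_m,\det^*\Lcal)=0$ for all $m$. Hence $H^*(\Qcal,\det^*\Lcal)=0$.

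\medskip\noindent{\bf Step 2: the type of $F_+$.}
Let $(F,s)\in\Qcal$. Since $\theta(F_-)\leq\theta(F)<0$, condition (S2) implies that the image $s_-$ of $s$ in $F_-$ is nonzero. Then $\pfr\to F$ is generically surjective, so \eqref{eqn:transverse} holds. The locus where $F_+$ has type $\gamma'$ is thus smooth of codimension $\langle\gamma',\gamma-\gamma'\rangle$.

By Lemma \ref{lem:graded}, scaling the extension class and the $F_+$-component of $s$ retracts this locus to $\Bun^{>\sigma}(\gamma')\times\Ccal_\sigma(\gamma-\gamma')$. There the scalar automorphisms of $F_+$ act on the normal space $H^1(F_+^*\otimes F_-)$ with weight $-1$. By Lemma \ref{lem:euler}, the restriction from $\Qcal$ to $\Ccal_\sigma(\gamma)$ is surjective, with constant or with twisted coefficients. Together with Step 1 this proves (1) and (3).

We also obtain
$$
Q_\sigma(\gamma)=C_\sigma(\gamma)+\sum_{0<\rank\gamma'<r}t^{2\langle\gamma',\gamma-\gamma'\rangle}A^{>\sigma}(\gamma')\,C_\sigma(\gamma-\gamma').
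$$
Every $\gamma-\gamma'$ that contributes has smaller rank and slope $<\sigma$. Induction on $r$ gives \eqref{eqn:pairs}. In a nonzero term of \eqref{eqn:pairs} each $\gamma_i$ has degree bounded below, so there are finitely many such terms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:perfect}}
We apply Lemma \ref{lem:criterion} to the forgetful map $f:\Mfr\to\mathfrak B=\Bun(n,\deg V)$. Its smoothness hypotheses hold by Proposition \ref{prop:transverse}. Let $\mathfrak B_{r,k}$ be the stratum of bundles below $\Mfr_{r,k}$, and let $\mathfrak B_{\leq(r,k)}$ be the open initial segment ending with it.

Both factors in Proposition \ref{prop:strata} satisfy the hypothesis $d\leq r\sigma$ of Proposition \ref{prop:pairs}. For the first factor this is because $k\geq1/(n+1)>r\varepsilon$ when $r\geq1$. Hence $H^*(\Mfr_{r,k})$ is generated by classes pulled back through the bundles $V_+$ and $V_-$. These bundles are defined on $\mathfrak B_{r,k}$, so every class on $\Mfr_{r,k}$ has the form $f^*y$ with $y\in H^*(\mathfrak B_{r,k})$.

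By transversality, the Gysin image of $f^*y$ is the pullback of the Gysin image of $y$ in $H^*(\mathfrak B_{\leq(r,k)})$. For the open stratum both Gysin maps are the identity. By (A2), every class on $\mathfrak B_{\leq(r,k)}$ extends to $\mathfrak B$. This verifies the remaining hypothesis of Lemma \ref{lem:criterion}.\qed

\section{The Equivariant Betti Numbers}\label{sec:betti}

\subsection{$\U(n,1)$ bundles}

\begin{proof}[Proof of Theorem \ref{thm:U}]
Theorem \ref{thm:perfect}, Proposition \ref{prop:strata} and \eqref{eqn:codim} give $P_t(\Mfr)=R_{n,\tau}(t)$. Tensoring by $W^*$ identifies $\kappa$ with the map induced by
$$
\Mfr\times\Bun(1,d_W)\longrightarrow\mathfrak B\times\Bun(1,d_W).
$$
Since $P_t(\Bun(1,d_W))=(1+t)^{2g}/(1-t^2)$, both the formula and the surjectivity of $\kappa$ hold over every field.

The series $R_{n,\tau}$ does not depend on the field, by \eqref{eqn:pairs}, (A2), and the absence of torsion in $H^*(S^mX;\ZZ)$ \cite{Mac}. The integral cohomology is finitely generated in each degree, so it is torsion free. Finally, $\kappa$ is onto modulo every prime, and hence over $\ZZ$.
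\end{proof}

\begin{remark}
For $n=2$, substitute $k=\ell-\mu$ in \eqref{eqn:R} and use $\Ccal_\sigma(1,m)=S^mX$ for $0\leq m<\sigma$. The result is \cite[Theorem 1.1]{WW}. For $n\geq2$ and $\tau=2g-2$, the double sum in \eqref{eqn:R} is empty and only the term $l=1$ survives in \eqref{eqn:pairs}. Thus $R_{n,2g-2}=A^{ss}(n-1,0)$, in agreement with the reduction of maximal representations to $\U(1,1)\times\U(n-1)$ \cite{BGG}.
\end{remark}

\subsection{$\SU(n,1)$ bundles}
The difference between $n=2$ and $n\geq3$ comes from the next statement.

\begin{proposition}\label{prop:vanishing}
If $n\geq3$ and $\Lcal$ is as in Lemma \ref{lem:twisted}, then $H^*(\Mfr,\det^*\Lcal)=0$.
\end{proposition}

\begin{proof}
Under the equivalence of Proposition \ref{prop:strata}, $\det^*\Lcal$ is the external product of local systems on the two factors. These are the pullbacks, by the determinant, of local systems with the monodromy of $\Lcal^{-1}$ and of $\Lcal$. As $n\geq3$, one of the ranks $r$, $n-r$ is at least $2$. By Proposition \ref{prop:pairs}(3) and the K\"unneth formula, the twisted cohomology of every stratum vanishes. The Gysin sequences then give the result.
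\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SU}]
We may take complex coefficients. Let $\Mfr_\Lambda$ be the stack of semistable Higgs bundles with determinant $\Lambda$. Its objects are the points $(V,b,c)$ of $\Mfr$ together with a line bundle $W$ and an isomorphism $W^{n+1}\cong\Lambda\otimes\det V^{-1}$. So $\Mfr_\Lambda$ is a gerbe with finite structure group over the $\Gamma_{n+1}$-covering of $\Mfr$ induced by the $(n+1)$-st power map of the Picard variety. Therefore
$$
H^*(\Mfr_\Lambda)=\bigoplus_\chi H^*(\Mfr,{\det}^*\Lcal_\chi),
$$
where $\chi$ runs over the characters of $\Gamma_{n+1}$, and the summands are the isotypic components. The power map is a connected covering, so $\Lcal_\chi$ is nontrivial for $\chi\neq1$.

By Proposition \ref{prop:vanishing}, $H^*(\Mfr_\Lambda)=H^*(\Mfr)$. This gives the Poincar\'e series and the triviality of the action. The surjection $H^*(\mathfrak B)\to H^*(\Mfr)=H^*(\Mfr_\Lambda)$ factors through $H^*(B\G_0)$, so $\kappa_0$ is onto.
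\end{proof}

\section{Action of the Torelli Group}\label{sec:torelli}

We use the equivariant form of the nonabelian Hodge correspondence. It identifies $H^*_G(\Hom_\tau(\pi,G))$ with the cohomology of the stack of semistable $G$-Higgs bundles of Toledo invariant $\tau$, compatibly with the underlying topological bundles. For $\U(n,1)$ and $\SU(n,1)$ one takes $d_V+d_W=0$ and $\Lambda=\Ocal$, and for $\PU(n,1)$ the stack is $\Mfr$. This identification is stated for $n=2$ in \cite[Theorem 1.4]{WW}. Its proof in \cite{DWW} retracts both sides onto the solutions of Hitchin's equations, along the harmonic map flow and the Yang--Mills--Higgs flow \cite{Wi}, and does not depend on the rank. We use it only in this section.

\begin{proof}[Proof of Corollary \ref{cor:rep}]
The Poincar\'e series were computed in Section \ref{sec:betti}. The universal flat $G$-bundle lives on $[\Hom_\tau(\pi,G)/G]\times X$. By Theorems \ref{thm:U}, \ref{thm:SU} and \ref{thm:perfect}, the K\"unneth components of its characteristic classes generate the rational cohomology. The universal bundle is preserved when a diffeomorphism of $X$ acts on both factors. So the action on these generators is determined by the action on $H^*(X)$, which is trivial for the Torelli group.
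\end{proof}

\section{$\U(p,q)$ Bundles}\label{sec:pq}

In this section coefficients are rational, \eqref{eqn:range} is assumed, and $\theta=\deg-\mu\rank$. Let $\mathfrak N$ be the stack of semistable $\U(p,q)$ Higgs bundles of the given degrees.

\subsection{Vanishing of obstructions}
Let $\varpi:Y=\mathbb P(K\oplus\Ocal)\to X$ be the compactified total space of $K$. Let $X_0$ be its zero section and $X_\infty$ its section at infinity. The group $\CC^*$ acts on the fibers, and we write $\iota$ for the action of $-1$. For an $\iota$-equivariant sheaf $\Ecal$, let $\Ecal^\dagger$ be the same sheaf with the opposite linearization. Call $\Ecal$ \emph{interior} if its support misses $X_\infty$.

The spectral construction \cite{BNR} identifies Higgs bundles $(V,W,b,c)$ with interior equivariant sheaves $\Ecal$ of pure dimension one. Here $V$ and $W$ are the $+1$ and $-1$ eigensheaves of $E=\varpi_*\Ecal$, and there is a resolution
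\begin{equation}\label{eqn:resolution}
0\longrightarrow\varpi^*(E^\dagger\otimes K^{-1})(-X_\infty)\longrightarrow\varpi^*E\longrightarrow\Ecal\longrightarrow0 .
\end{equation}
Fix a $\CC^*$-linearized ample line bundle $\Ocal(1)$ on $Y$. For interior sheaves, Gieseker semistability agrees with Higgs semistability. Let $\Scal$ be the abelian category of equivariant semistable sheaves on $Y$ with the same reduced Hilbert polynomial as the points of $\mathfrak N$.

For an equivariant sheaf $\Fcal$, the $\iota$-invariant parts of $\Tor_i(\Fcal,\Ocal_{X_0})$ are sheaves on $X$. Put
$$
\nu(\Fcal)=\theta\bigl(\Tor_0(\Fcal,\Ocal_{X_0})^\iota\bigr)-\theta\bigl(\Tor_1(\Fcal,\Ocal_{X_0})^\iota\bigr).
$$
This is additive in exact sequences and locally constant in flat families. For an interior sheaf the two terms are the cokernel and the kernel of $c:W\otimes K^{-1}\to V$, so
\begin{equation}\label{eqn:nu}
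\nu=\theta(V)-\theta(W)+(2g-2)\rank W .
\end{equation}
On $\mathfrak N$ this equals $q(2g-2)-\tau$. Thus \eqref{eqn:range} says that $\nu<\rho(g-1)$ on $\mathfrak N$.

\begin{lemma}\label{lem:ext2}
Let $\Ecal\in\mathfrak N$, and let $\Fcal\in\Scal$ satisfy $\nu(\Fcal)=\nu(\Ecal)$. Then the invariant group $\Ext^2_\iota(\Ecal,\Fcal)$ vanishes. In particular $\mathfrak N$ is smooth.
\end{lemma}

\begin{proof}
We first show that $\nu(\mathcal H)\geq0$ for every $\mathcal H\in\Scal$. This is the Milnor--Wood inequality, extended to sheaves that need not be interior. The sheaf $\Tor_0(\mathcal H,\Ocal_{X_0})^\iota$ is a quotient of $\mathcal H$ supported on $X_0$, so it has $\theta\geq0$. The sheaf $\Tor_1(\mathcal H,\Ocal_{X_0})^\iota$ is the tensor product of $K^{-1}$ with a subsheaf of $\mathcal H$ supported on $X_0$, so it has $\theta\leq0$. This proves the inequality. It follows that $\nu$ cannot increase on passing to a subobject or a quotient in $\Scal$.

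The symplectic form trivializes $K_Y$ away from $X_\infty$, and $\iota$ changes its sign. By Serre duality, $\Ext^2_\iota(\Ecal,\Fcal)$ is therefore dual to $\Hom_\iota(\Fcal,\Ecal^\dagger)$. Suppose there is a nonzero such map, with image $\mathcal I$. Then $\mathcal I\in\Scal$ is interior, it is a quotient of $\Fcal$, and $\mathcal I^\dagger\subset\Ecal$. So $\nu(\mathcal I)$ and $\nu(\mathcal I^\dagger)$ are both less than $\rho(g-1)$.

Let $r$ be the rank of the Higgs bundle $\mathcal I$. Its slope is $\mu$, so $r$ is a multiple of $(p+q)/\gcd(p+q,d_V+d_W)$. If $r\geq2$, then $r\geq\rho$, and \eqref{eqn:nu} gives
$$
\nu(\mathcal I)+\nu(\mathcal I^\dagger)=r(2g-2)\geq2\rho(g-1),
$$
a contradiction. If $r=1$, then $\rho=2$, and by \eqref{eqn:nu} one of $\nu(\mathcal I)$, $\nu(\mathcal I^\dagger)$ equals $2g-2$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pq}}
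We approximate $\mathfrak N$ by smooth varieties, and apply Markman's argument \cite{Ma} to these.

\medskip\noindent{\bf Step 1: framing.}
Let $P$ be the Hilbert polynomial of the points of $\mathfrak N$. Choose $m$ so that all objects of $\Scal$ of multiplicity at most that of $P$ are $m$-regular. For $w\geq1$ put $\Acal=(\Ocal(-m)\oplus\Ocal(-m)^\dagger)^{\oplus w}$.

Consider maps $s:\Acal\to\Fcal$, where $\Fcal$ is semistable with Hilbert polynomial $P$, and $s$ factors through no proper subsheaf with the same reduced Hilbert polynomial. These are the stable pairs for a small positive stability parameter, for which there are no strictly semistable pairs. By \cite{Wa} they have a fine projective moduli space. Such pairs have no nontrivial automorphisms, so the fixed locus $\overline M$ of $\iota$ is a fine projective moduli space of equivariant pairs. Let $M\subset\overline M$ be the open subset where $\Fcal\in\mathfrak N$.

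The space $M$ is open in the vector bundle over $\mathfrak N$ with fiber $\Hom_\iota(\Acal,\Fcal)=H^0(\Fcal(m))^{\oplus w}$, so it is smooth. The maps that factor through a given proper subobject have codimension at least $w$ in this fiber. The subobjects vary in a family whose dimension is bounded independently of $w$ and $\Fcal$. Hence the codimension of the complement of $M$ tends to infinity with $w$, and in any given degree $H^*(\mathfrak N)\to H^*(M)$ is an isomorphism for large $w$. It therefore suffices to show that $H^*(M)$ is generated by the K\"unneth components of $\operatorname{ch}V$ and $\operatorname{ch}W$.

\medskip\noindent{\bf Step 2: purity.}
Taking supports maps $M$ properly to the Hitchin base, because $\overline M$ is projective and a sheaf is interior exactly when its support is. The $\CC^*$-action lifts to $M$ and contracts the base to a point. So $M$ is smooth and semiprojective, and its cohomology is pure \cite[Corollary 1.3.2]{HRV}. Let $Z$ be a projective resolution of the closure of $M$ in $\overline M$ that is an isomorphism over $M$. By purity, $H^*(Z)\to H^*(M)$ is surjective \cite{De}.

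\medskip\noindent{\bf Step 3: the diagonal.}
Let $(\Ecal,s)$ and $(\Fcal,s')$ be the universal pairs on $M$ and $Z$. On $M\times Z$, let $\mathcal T$ be the cone of
$$
s^*:\RHom_\iota(\Ecal,\Fcal)\longrightarrow\RHom_\iota(\Acal,\Fcal).
$$
The target is concentrated in degree $0$. At each point $s^*$ is injective on $\Hom$, since a map killing $s$ has as its kernel a subobject of $\Ecal$ containing the image of $s$. By constancy in families $\nu(\Fcal)=\nu(\Ecal)$, so $\Ext^2_\iota(\Ecal,\Fcal)=0$ by Lemma \ref{lem:ext2}. Thus $\mathcal T$ is a vector bundle. Its rank is $\dim\Hom_\iota(\Acal,\Fcal)-\chi_\iota(\Ecal,\Fcal)=\dim M$.

The framing $s'$ defines a section of $\mathcal T$. It vanishes exactly where $s'=\phi\circ s$ for some $\phi:\Ecal\to\Fcal$. Such a $\phi$ is onto, by stability of $(\Fcal,s')$, and hence is an isomorphism. So the zero set is the graph of the inclusion $M\subset Z$, and it has the expected codimension. The top Chern class of $\mathcal T$ is therefore a positive multiple of the class of the graph, on each component. It follows that the image of
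$$
H^*(Z)\longrightarrow H^*(M),\qquad y\longmapsto\int_Zc_{\mathrm{top}}(\mathcal T)\,y,
$$
is the image of the restriction map, which is all of $H^*(M)$ by Step 2.

By \eqref{eqn:resolution}, adjunction for $\varpi$, and Grothendieck--Riemann--Roch on $X$, the class $c_{\mathrm{top}}(\mathcal T)$ is a polynomial in the K\"unneth components of $\operatorname{ch}V$ and $\operatorname{ch}W$, with coefficients in $H^*(Z)$. So these components generate $H^*(M)$, and $\kappa$ is onto.

\medskip
It remains to check the two special cases in the theorem. As $\rho\geq2$, \eqref{eqn:range} holds when $\tau>(q-1)(2g-2)$. In the coprime case $\rho=p+q$, and \eqref{eqn:range} reads $\tau>(q-p)(g-1)$. This could fail only for $p=q$ and $\tau=0$, and then $p+q$ and $d_V+d_W$ would both be even.\qed

\begin{remark}\label{rem:open}
Suppose $\mu\in\ZZ$, as is the case for representations of $\pi$ in $\U(p,q)$. Then \eqref{eqn:range} is the exact range of validity of Lemma \ref{lem:ext2}. Indeed, for $\tau\leq(q-1)(2g-2)$ there are semistable Higgs bundles $\Ecal$ with a direct summand $(L,L,0,0)$, where $L$ is a line bundle \cite{BGG}, and for these $\Ext^2_\iota(\Ecal,\Ecal)\neq0$. When $q=1$ the only such component is $\tau=0$, which Theorem \ref{thm:U} covers. When $q\geq2$, semistability is no longer expressed by (S1) and (S2) alone, and neither of our arguments applies to these components.
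\end{remark}

\end{document}
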